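\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\title{Holomorphic travel time and equivariant scaling asymptotics
on Grauert tube boundaries}
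\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact Lie group act isometrically on a closed real-analytic
Riemannian manifold. Gallivanone and Paoletti have given scaling
asymptotics for the isotypical components of the smoothed Szeg\H{o} and
Poisson kernels on a Grauert tube boundary. We give a short proof of
these asymptotics. The time taken by the geodesic flow to join two
points extends holomorphically, and this extension is a phase for both
kernels at all times. The amplitudes are obtained by integration by
parts, and the average over the group is one Gaussian integral.

The proof allows arbitrary rescaled displacements and arbitrary
compactly supported test functions, and makes the exponent explicit in
every case. It also shows that two positive factors have to be inserted
in the leading coefficients of the original statements.
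\end{abstract}

\section{Introduction}

Let $(M,\kappa)$ be a closed connected real-analytic Riemannian manifold
of dimension $d\ge 2$, and put $n:=d-1$. On a neighbourhood $\tilde M$ of
$M$ in its complexification, $\kappa$ determines a real-analytic strictly
plurisubharmonic exhaustion $\rho$, whose square root solves the
homogeneous Monge--Amp\`ere equation away from $M=\rho^{-1}(0)$
\cite{gs,ls}. We fix $\tau>0$ with $\tau^2<\sup\rho$. The Grauert tube
boundary $X:=\{\rho=\tau^2\}$ carries the following structures:
\begin{enumerate}
\item the contact form $\alpha:=\Im\,\partial\rho|_X$ and the CR bundle
$\cH:=\ker\alpha$, with complex structure $J$ and with the Hermitian
structure whose symplectic form is $\omega:=\frac12 d\alpha$;
\item the Reeb field $\mathcal R$, and the geodesic flow $\Gamma_t$,
generated by $\upsilon:=-\tau\mathcal R$;
\item the density $dV:=|\alpha\wedge(d\alpha)^n|/(\tau\,n!)$, the Hardy
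space $H(X)\subset L^2(X)$, and the Szeg\H{o} projector $\Pi$ onto it;
\item the self-adjoint elliptic Toeplitz operator
$\mathfrak D:=\Pi\circ i\upsilon\circ\Pi$ on $H(X)$.
\end{enumerate}
If $\tau$ is small, every eigenfunction $\varphi$ of the non-negative
Laplacian $\Delta$ of $M$ has a holomorphic extension $\tilde\varphi$
beyond $X$ \cite{bdm}. Whenever these extensions occur, $\tau$ is assumed
sufficiently small.

Let $G$ be a compact Lie group of dimension $d_G$ acting on $M$ by
isometries. It acts on $X$, preserving all of the above. Fix an
irreducible representation $\nu$ of $G$, with character $\Xi_\nu$.
In the $\nu$-isotypical components of $H(X)$ and $L^2(M)$, choose
orthonormal bases $(e_j)$ and $(\varphi_j)$ with
$\mathfrak De_j=\lambda_je_j$ and $\sqrt\Delta\,\varphi_j=\mu_j\varphi_j$.
For $\chi\in C_c^\infty(\R)$, with
$\hat\chi(\lambda)=(2\pi)^{-1/2}\int e^{-i\lambda t}\chi(t)\,dt$, the
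kernels to be studied are
\begin{align*}
\Pi_{\chi,\nu,\lambda}(x,y)&:=\sum_j\hat\chi(\lambda-\lambda_j)\,
 e_j(x)\,\overline{e_j(y)},\\
P_{\chi,\nu,\lambda}(x,y)&:=\sum_j\hat\chi(\lambda-\mu_j)\,e^{-2\tau\mu_j}\,
 \tilde\varphi_j(x)\,\overline{\tilde\varphi_j(y)}.
\end{align*}
We omit $\nu$ when the sums run over all of $H(X)$ or $L^2(M)$.

The asymptotic study of such kernels was begun by Zelditch (see
\cite{z12}). Without a group action, scaling asymptotics were found by
Chang and Rabinowitz \cite{cr1,cr2} and refined near the diagonal by
Paoletti \cite{p24}. The equivariant theory is due to Gallivanone and
Paoletti \cite{gp}; see \cite{gp2} for a survey, and \cite{p08,mz} for
its antecedents on positive line bundles. The purpose of this paper is to
give a simpler proof of the concentration and scaling theorems of
\cite{gp}.

For $\xi\in\mathfrak g$ let $\xi_X$ be the induced vector field. The
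moment map is given by $\langle\Phi,\xi\rangle=-\alpha(\xi_X)$, and
$Z:=\Phi^{-1}(0)\subseteq X$. We work under the hypothesis of \cite{gp}.

\begin{ass}\label{ass}
$Z$ is not empty, and $G$ acts locally freely on it.
\end{ass}

Set $y^{G\times\chi}:=\{g\,\Gamma_ty:\ g\in G,\ t\in\supp\chi\}$.

\begin{thm}\label{thm:decay}
For all $C,\epsilon>0$, the kernels $\Pi_{\chi,\nu,\lambda}(x,y)$ and
$P_{\chi,\nu,\lambda}(x,y)$ are $O(\lambda^{-\infty})$ as
$\lambda\to+\infty$, uniformly for
$$
\max\big\{\dist(x,y^{G\times\chi}),\ \dist(x,Z)\big\}\ge
C\lambda^{\epsilon-1/2}.
$$
\end{thm}

\subsection{Scaling asymptotics}

We identify $\bv\in\R^{2n}$ with $z\in\C^n$, so that the standard
symplectic form is $\omega_0(\bv,\bv')=\Im(\bar z^Tz')$.

\begin{defn}\label{def:hlc}
\emph{Heisenberg local coordinates} at $x\in X$ are coordinates
$w=(\theta,\bv)\in\R\times\R^{2n}$ centered at $x$, written $x+w$,
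in which
$$
\alpha=d\theta+\omega_0(\bv,d\bv)+O(|w|^2),
$$
and for which the resulting identification $\cH_x\cong\C^n$ is complex
linear.
\end{defn}

They exist by Darboux's theorem. The normal Heisenberg coordinates used
in \cite{gp} are a special case (\S3.3 of \cite{p24}).

\subsubsection{The linear invariants}

Write a linear symplectic map $A$ as $z\mapsto\sfP z+\sfQ\bar z$. Then
$\sfP$ is invertible and, as in Chapter 4 of \cite{fo}, we set
$$
\Psi_A(\bv_1,\bv_2):=\tfrac12\Big(z_1^T\bar\sfQ\sfP^{-1}z_1
+2\bar z_2^T\sfP^{-1}z_1-\bar z_2^T\sfP^{-1}\sfQ\bar z_2
-|z_1|^2-|z_2|^2\Big).
$$
If $A$ is unitary this equals $\psi_2(A^{-1}\bv_1,\bv_2)$, where
$\psi_2(\bv,\bv'):=-i\omega_0(\bv,\bv')-\frac12|\bv-\bv'|^2$.

At $x\in Z$ the tangent space $T^v_x$ to the $G$-orbit is an isotropic
subspace of $\cH_x$. Put $T^t_x:=JT^v_x$, and let $T^h_x$ be the
orthocomplement of $T^v_x\oplus T^t_x$ in $\cH_x$. Accordingly
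$\bv=\bv^v+\bv^t+\bv^h$. Let $G_x$ be the stabilizer of $x$, and
$V_{\rm eff}(x)$ the volume of its orbit for the metric
$\omega(\cdot,J\cdot)$.

Fix $x_1,x_2\in Z$, with Heisenberg local coordinates at each. Since
$\upsilon$ is transverse to $\cH$, the action of $G\times\R$ is locally
free on $Z$. Hence the set
$$
\Sigma:=\{(g,t)\in G\times\supp\chi:\ x_1=g\,\Gamma_tx_2\}
=\{(g_l,t_l)\}_l
$$
is finite. Let $A_l:\cH_{x_2}\to\cH_{x_1}$ be the differential of
$g_l\Gamma_{t_l}$, with complex linear part $\sfP_l$. It is symplectic
and maps $T^v_{x_2}$ onto $T^v_{x_1}$. It therefore induces a symplectic
map $A^h_l:T^h_{x_2}\to T^h_{x_1}$, $\bv\mapsto(A_l\bv)^h$. Define
\begin{align*}
\mathcal Q_l(\bv_1,\bv_2)&:=\Psi_{A_l^h}(\bv_1^h,\bv_2^h)
-|\bv_1^t|^2-|\bv_2^t|^2
+i\omega_0(\bv_1^v,\bv_1^t)-i\omega_0(\bv_2^v,\bv_2^t),\\
\mathcal A_l&:=(2\pi)^{-d_G/2}\int_{T^v_{x_1}}e^{\Psi_{A_l}(\ba,0)}\,d\ba .
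\end{align*}
The Gaussian integral $\mathcal A_l$ is not zero, and it equals $1$ if
$A_l$ is unitary or $d_G=0$.

\subsubsection{Scaling asymptotics for $\Pi_{\chi,\nu,\lambda}$}

Put $w_j=(\theta_j,\bv_j)$, $w=(w_1,w_2)$ and
$x_{j,\lambda}:=x_j+w_j/\sqrt\lambda$.

\begin{thm}\label{thm:szego}
There is a smooth real function $\vartheta$ on $\R\times X$, vanishing
for $t=0$, with the following property. Let $\chi\in C_c^\infty(\R)$,
$x_1,x_2\in Z$, $C>0$ and $\epsilon\in(0,1/6)$. Uniformly for
$|w|\le C\lambda^\epsilon$, as $\lambda\to+\infty$,
\begin{multline*}
\Pi_{\chi,\nu,\lambda}(x_{1,\lambda},x_{2,\lambda})\sim
\frac1{\sqrt{2\pi}}\Big(\frac{\lambda}{2\pi\tau}\Big)^{n-d_G/2}
e^{i\sqrt\lambda\,(\theta_1-\theta_2)/\tau}\\
\cdot\sum_l e^{-i\lambda t_l+\mathcal Q_l(\bv_1,\bv_2)/\tau}
\sum_{k\ge0}\lambda^{-k/2}F_{k,l}(w).
\end{multline*}
Here $F_{k,l}$ is a polynomial of degree $\le3k$ and parity $k$, and
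$$
F_{0,l}=\chi(t_l)\,
\frac{\dim(\nu)\,\overline{\Xi_\nu(g_l)}}{|G_{x_1}|\,V_{\rm eff}(x_1)}\;
\mathcal A_l\;\frac{e^{i\vartheta(t_l,x_2)}}{|\det\sfP_l|^{1/2}} .
$$
Omitting the terms with $k\ge N$ leaves an error
$O\big(\lambda^{n-d_G/2-N(1/2-3\epsilon)}\big)$.
\end{thm}

By taking further terms, one sees that the error is also bounded by a
multiple of
$\lambda^{n-(d_G+N)/2}(1+|w|)^{3N}\sum_l|e^{\mathcal Q_l/\tau}|
+\lambda^{-N'}$, for any $N'$.

\subsubsection{Scaling asymptotics for $P_{\chi,\nu,\lambda}$}

Let $\Theta(m,m')$ be the value at $m$ of the volume density of $\kappa$
in normal coordinates centered at $m'$. It is symmetric and real-analytic
near the diagonal. With $x\mapsto\bar x$ the conjugation of $\tilde M$,
the function $\Theta(x):=\Theta(x,\bar x)$ is $G$-invariant, and positive
on $X$ for small $\tau$.

\begin{thm}\label{thm:poisson}
Theorem \ref{thm:szego} holds for $P_{\chi,\nu,\lambda}$, with other
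polynomials $F_{k,l}$ for $k\ge1$ and another function $\tilde\vartheta$
in place of $\vartheta$, once the expansion and the error are multiplied
by
$$
\Big(\frac{\pi\tau}{\lambda}\Big)^{n/2}\,
\big(\Theta(x_1)\,\Theta(x_2)\big)^{-1/4}.
$$
\end{thm}

\subsection{Comparison with the original statements}

In \cite{gp} the support of $\chi$ is so short that all the $t_l$
coincide. The $A_l$ then differ by unitary maps preserving $T^v_{x_1}$,
so $\mathcal A_l$ and $|\det\sfP_l|$ do not depend on $l$. The four
expansions of \cite{gp} are the following cases.
\begin{enumerate}
\item If $G$ is trivial, $\mathcal Q=\Psi_{A}$; the matrix $B$ of
\cite{gp} is $A^{-1}$.
\item If $\bv_j=\bv_j^t$, then $\mathcal Q_l=-|\bv_1^t|^2-|\bv_2^t|^2$.
\item If $\bv_1=\bv_1^t+\bv_1^h$ and $\bv_2=\bv_2^t$, one adds
$\Psi_{A_l^h}(\bv_1^h,0)$ to the previous exponent. The sum has negative
definite real part by Lemma \ref{lem:quad}.
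\item If $x_1=x_2$, $t_l=0$ and $\bv_j^v=0$, then $A_l$ is unitary and
$\mathcal Q_l=\psi_2(A_l^{-1}\bv_1^h,\bv_2^h)-|\bv_1^t|^2-|\bv_2^t|^2$.
\end{enumerate}
Remark \ref{rem:Achi} identifies $\mathcal A_l$ with the corresponding
constant of \cite{gp}.

There is one discrepancy. The leading coefficients printed in the arXiv
version of \cite{gp} contain neither $|\det\sfP_l|^{-1/2}$ nor
$(\Theta(x_1)\Theta(x_2))^{-1/4}$. The first factor is $1$ when $A_l$ is
unitary, and the second is $1$ when $M$ is flat. The examples in
\S\ref{sec:ex} show that neither can be omitted in general, so what we
prove is the statement of \cite{gp} with these constants corrected. We
do not revisit the unrescaled expansions or the applications given there.

\subsection{The method}

The proof in \cite{gp} starts from Zelditch's description of the wave
groups as dynamical Toeplitz operators. This leads to an oscillatory
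integral over $G\times\R\times X\times\R_+^2$, which is treated by
successive localizations, stationary phase, and the metaplectic
representation. None of these tools is needed here.

The set of pairs $(\Gamma_ty,y)$ is maximally totally real in
$\tilde M\times\overline{\tilde M}$. Hence the function $t$ on it has
a local holomorphic extension $\sft(x,y)$, the \emph{travel time}. We
show that $\Pi_{\chi,\lambda}$ and $P_{\chi,\lambda}$ are finite sums of
terms $e^{-i\lambda\sft(x,y)}c(x,y,\lambda)$. Only the integral over $G$
then remains.

The closest precedent is the theory of Lagrangian states on compact
K\"ahler manifolds, due to Charles \cite{ch} and applied to propagators
and smoothed projectors by Charles and Le Floch \cite{clf}. Extending
phases and amplitudes from a totally real submanifold is their idea, and
our parametrix is a homogeneous CR counterpart of theirs. Discarding
amplitudes by integration by parts is modelled on the negligible
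amplitudes of \cite{bbs}. Using unitarity to fix the modulus of a symbol
goes back to \cite{dau,z97}, and using Hadamard's parametrix on Grauert
tubes to \cite{bdm,z12,leb}.

\section{Preliminaries}

\subsection{Classical results}

We use the following facts. None of them concerns the group action, or
the wave groups at non-zero time. We write $W^s$ for Sobolev spaces.

\begin{enumerate}
\item[(F1)] \cite{gs,ls} Each $y\in X$ equals $\gamma(i\tau)$, where
$\gamma$ is the holomorphic continuation of a unit speed geodesic. One
has $\rho(\gamma(\zeta))=(\Im\zeta)^2$ and
$\Gamma_ty=\gamma(t+i\tau)$. Let $\rho(x,y)$ be the polarization of
$\rho$, holomorphic in $x$ and antiholomorphic in $y$. Near $M$ it equals
$-\frac14r^2(x,\bar y)$, where $r$ is the Riemannian distance.

\item[(F2)] \cite{bs}; see also \cite{ko,hs}. We have
$1-\Pi=\mathfrak N\,\bar\partial_b^*\bar\partial_b$, where $\Pi$ and
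$\mathfrak N$ are bounded on every $W^s(X)$. The kernel of $\Pi$ is
smooth off the diagonal. Near the diagonal it is, modulo a smooth
function, $\int_0^\infty e^{iu\psi(x,y)}s(x,y,u)\,du$. Here $i\psi$ is
the polarization of any real-analytic defining function of the tube,
negative inside, and $s$ is a classical symbol of order $n$ whose leading
coefficient has no zero on the diagonal.

\item[(F3)] \cite{bg} The domain of $\mathfrak D^k$ is $H(X)\cap W^k(X)$.
In particular $U(t):=e^{it\mathfrak D}\Pi$ is a smooth family of
continuous operators on $C^\infty(X)$.

\item[(F4)] (Theorem 7.7.1 of \cite{ho}) Let $f$ and $b$ range in bounded
sets of smooth functions, with $\Im f\ge0$ and $b$ supported in a fixed
compact set. If $|df|^2+\Im f\ge\delta^2$ on $\supp b$, with
$0<\delta\le1$, then
$|\int e^{i\lambda f}b|\le C_k(\lambda\delta^2)^{-k}$ for all $k$ and all
$\lambda>0$.
\end{enumerate}
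Two further facts are needed only for $P_{\chi,\nu,\lambda}$.
\begin{enumerate}
\item[(F5)] \cite{bdm,leb,st} For small $\tau$, the map $\mathfrak P$
that sends an eigenfunction $\varphi$ of $\sqrt\Delta$, of eigenvalue
$\mu$, to $e^{-\tau\mu}\tilde\varphi|_X$ extends to an isomorphism
$W^s(M)\to H(X)\cap W^{s+n/4}(X)$ for every $s\ge0$.

\item[(F6)] (Hadamard's expansion \cite{ha}; see \cite{leb,z12}) The
kernel $E(s,m,m')$ of $e^{-s\sqrt\Delta}$ extends real-analytically
across $s=0$ wherever $m\ne m'$. Near $\{s=0,\ m=m'\}$, with
$p:=(d+1)/2$,
$$
E=E_1\,(s^2+r^2)^{-p}+E_2\log(s^2+r^2)+E_3 .
$$
The $E_j$ are real-analytic in $(s,m,m')$, and $E_2=0$ for even $d$.
Modulo multiples of $s^2+r^2$, we have
$E_1=(p-1)!\,\pi^{-p}s\,\Theta^{-1/2}$. (The odd extension of $E$ is
$-2\partial_s$ of a local fundamental solution of the Laplacian of
$\R\times M$.)
\end{enumerate}

\subsection{Quadratic forms}

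Call a complex quadratic form $q(\bv_1,\bv_2)$ \emph{admissible} if
$q+\frac12|z_1|^2+\frac12|z_2|^2$ is a polynomial in $(z_1,\bar z_2)$.
For example, $\Psi_A$ is admissible.

\begin{lem}\label{lem:quad}
\begin{enumerate}
\item An admissible form is determined by its restriction to any
Lagrangian subspace of
$(\R^{2n}\times\R^{2n},\omega_0\oplus-\omega_0)$.
\item $\Psi_A(A\bu+\bv,\bu)=i\omega_0(A\bu,\bv)+\Psi_A(\bv,0)$. In
particular, $\Psi_A$ vanishes on the Lagrangian subspace
$\{\bv_1=A\bv_2\}$.
\item $\Re\Psi_A(\cdot,0)$ is negative definite, and
$\int e^{2\Re\Psi_A(\bv,0)}d\bv=\pi^n|\det\sfP|$.
\end{enumerate}
\end{lem}

\begin{proof}
A Lagrangian subspace is orthogonal to its image under the complex
structure of $\C^n\times\overline{\C^n}$. It is thus a real form of this
space, which gives 1.

Since $A$ is symplectic, $\sfP^*\sfP-\sfQ^T\bar\sfQ=I$ and
$\sfW:=\bar\sfQ\sfP^{-1}$ is symmetric. Hence, on $\{\bv_1=A\bv_2\}$,
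$$
\bar z_1=\sfW z_1+(\sfP^T)^{-1}\bar z_2,\qquad
z_2=\sfP^{-1}z_1-\sfP^{-1}\sfQ\bar z_2 .
$$
Multiplying by $z_1^T$ and $\bar z_2^T$ and adding gives $\Psi_A=0$
there. The first relation also gives $\partial_{z_1}\Psi_A=\bar z_1/2$
there, while $\partial_{\bar z_1}\Psi_A=-z_1/2$ everywhere. Taylor's
formula in $\bv_1$ now yields 2.

Finally $I-\sfW^*\sfW=(\sfP\sfP^*)^{-1}$, so the singular values $s_j$ of
$\sfW$ satisfy $s_j<1$ and $\prod(1-s_j^2)=|\det\sfP|^{-2}$. The form
$-2\Re\Psi_A(\bv,0)=|z|^2-\Re(z^T\sfW z)$ has eigenvalues $1\pm s_j$.
This gives 3.
\end{proof}

\begin{lem}\label{lem:gauss}
For $\ba\in T^v_{x_1}$ put
$S_l(\ba,\bv_1,\bv_2):=\Psi_{A_l}(\bv_1+\ba,\bv_2)-i\omega_0(\ba,\bv_1)$.
Then
$$
\int_{T^v_{x_1}}e^{S_l(\ba,\bv_1,\bv_2)}\,d\ba
=(2\pi)^{d_G/2}\mathcal A_l\,e^{\mathcal Q_l(\bv_1,\bv_2)} .
$$
\end{lem}

\begin{proof}
The integral is Gaussian, so it equals $(2\pi)^{d_G/2}\mathcal A_le^{q}$
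for some quadratic form $q(\bv_1,\bv_2)$. For each $\ba$, the function
$S_l+\frac12|z_1|^2+\frac12|z_2|^2$ is holomorphic in $(z_1,\bar z_2)$.
Hence $q$ is admissible. So is $\mathcal Q_l$, because
$-y^2+ixy=\frac12(x+iy)^2-\frac12|x+iy|^2$.

Both forms vanish on the Lagrangian subspace
$\{\bv_1^t=\bv_2^t=0,\ \bv_1^h=A_l^h\bv_2^h\}$. For $\mathcal Q_l$ this
is clear. As for $q$, on this subspace $\bv_1=A_l\bv_2+\mathbf b$ with
$\mathbf b\in T^v_{x_1}$, and $\bv_1$, $A_l\bv_2$ are
$\omega_0$-orthogonal to $T^v_{x_1}$. So
$S_l=\Psi_{A_l}(\ba+\mathbf b,0)$ by Lemma \ref{lem:quad}, and the
integral is constant. Therefore $q=\mathcal Q_l$.
\end{proof}

\begin{rem}\label{rem:Achi}
The same argument, with the translation $\bu\mapsto\bu+\bv_1$ when
$\bv_1=A\bv_2$, proves the known formula (cf.\ \cite{dau,zz})
$$
\int e^{\psi_2(\bv_1,\bu)+\psi_2(A^{-1}\bu,\bv_2)}d\bu
=\pi^n|\det\sfP|^{-1}e^{\Psi_A(\bv_1,\bv_2)} .
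$$
Take $A=A_l$, $\bv_2=0$, and integrate over $\bv_1\in T^v_{x_1}$. This
gives
$$
\mathcal A_l=\frac{|\det\sfP_l|}{\pi^n}\int
e^{-|\bu^t|^2-\frac12|\bu^h|^2-i\omega_0(\bu^v,\bu^t)
-\frac12|A_l^{-1}\bu|^2}d\bu .
$$
The last integral is the constant $A_\chi(x_1,x_2)$ of \cite{gp}.
\end{rem}

\subsection{The action in Heisenberg local coordinates}

The following formula is also found in \cite{gp}; we give a direct proof.

\begin{lem}\label{lem:action}
Let $x\in Z$, $\xi\in\mathfrak g$ and $\ba:=\xi_X(x)$. With $O_k$
denoting terms of order $k$ in $(\xi,\theta,\bv)$,
$$
e^{\xi}\cdot\big(x+(\theta,\bv)\big)
=x+\big(\theta-\omega_0(\ba,\bv)+O_3,\ \bv+\ba+O_2\big).
$$
\end{lem}

\begin{proof}
Write $\xi_X=(\dot\theta,\dot\bv)$, so that $\dot\bv=\ba+O_2$. By
Cartan's formula $d(\alpha(\xi_X))=-\iota_{\xi_X}d\alpha$, whence
$\alpha(\xi_X)=-2\omega_0(\ba,\bv)+O_3$. By Definition \ref{def:hlc},
$\alpha(\xi_X)=\dot\theta+\omega_0(\bv,\ba)+O_3$. Thus
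$\dot\theta=-\omega_0(\ba,\bv)+O_3$. Now integrate for unit time.
\end{proof}

\subsection{The travel time}

Let
$$
Y:=\R\times X\times X,\qquad
\Lambda:=\{(t,\Gamma_ty,y)\}\subset Y,\qquad
\mathcal E:=\cH^{1,0}_x\oplus\cH^{0,1}_y .
$$
The subscripts indicate the factor of $X\times X$. Functions on $\Lambda$
are written as functions of $(t,y)$.

Fix $x_1=\Gamma_{t_1}x_2$, and let $A:\cH_{x_2}\to\cH_{x_1}$ be the
differential of $\Gamma_{t_1}$. For $(t,y)$ near $(t_1,x_2)$ the pairs
$(\Gamma_ty,y)$ form a real-analytic submanifold $\mathcal G$ of
$\tilde M\times\overline{\tilde M}$. Its tangent space at $(x_1,x_2)$ is
$$
\R\mathcal R_{x_1}\oplus\R\mathcal R_{x_2}\oplus\{\bv_1=A\bv_2\}.
$$
The last summand is Lagrangian, hence a real form of
$\cH_{x_1}\times\overline{\cH_{x_2}}$. So $\mathcal G$ is maximally
totally real, and the function $t$ on $\mathcal G$ has a unique local
extension $\sft(x,y)$, holomorphic in $x$ and antiholomorphic in $y$.
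We restrict it to $X\times X$ and put $\sfh:=-\Im\sft$.

\begin{lem}\label{lem:time}
\begin{enumerate}
\item At points of $\mathcal G$, $-\tau\,d\sft=\alpha_x-\alpha_y$.
\item In Heisenberg local coordinates at $x_1$ and $x_2$,
$$
-i\tau\,\sft(x_1+w_1,x_2+w_2)
=-i\tau t_1+i(\theta_1-\theta_2)+\Psi_A(\bv_1,\bv_2)+O(|w|^3).
$$
\item Near $(x_1,x_2)$ we have
$\sfh\ge c\,\dist(x,\Gamma_{\Re\sft}\,y)^2$ with $c>0$, and
$-\tau\,d\sft=\alpha_x-\alpha_y+O(\sqrt{\sfh})$.
\item If $t_1=0$, then $\sft=2i\big(\sqrt{\rho(x,y)}-\tau\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $\eta:=-\tau\,d\sft-\alpha_x+\alpha_y$ annihilates
$\overline{\mathcal E}$ everywhere. It annihilates $T\mathcal G$, since
$\Gamma_t$ preserves $\alpha$ and $\alpha(\upsilon)=-\tau$. Along
$\mathcal G$ these two bundles span the complexified tangent bundle of
$X\times X$. This proves 1.

Thus $-\tau\sft=-\tau t_1+\theta_1-\theta_2+F+O(|w|^3)$ with $F$
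quadratic, and the linear part of $\eta$ is
$$
\eta_1=dF-\omega_0(\bv_1,d\bv_1)+\omega_0(\bv_2,d\bv_2).
$$
By the above, $\eta_1$ annihilates $\partial_{\bar z_1}$ and
$\partial_{z_2}$, and it vanishes at every point with $\bv_1=A\bv_2$.
Taking $\bv_1=\bv_2=0$ shows that $F$ does not depend on
$\theta_1,\theta_2$. Pairing with the Euler vector field shows that $F=0$
for $\bv_1=A\bv_2$. The first property of $\eta_1$ says that $iF$ is
admissible. So $iF=\Psi_A$ by Lemma \ref{lem:quad}, which is 2.

By 1, $\sfh$ and $d\sfh$ vanish on $\mathcal G$. By 2 and Lemma
\ref{lem:quad}, the Hessian of $\sfh$ is positive definite transversally
to $\mathcal G$. Hence $\dist((x,y),\mathcal G)=O(\sqrt\sfh)$. This
implies 3, because $\dist(x,\Gamma_{\Re\sft}\,y)$ and $\eta$ are
Lipschitz and vanish on $\mathcal G$.

Polarizing $\rho(\gamma(\zeta))=(\Im\zeta)^2$ gives
$2i\sqrt{\rho(\Gamma_ty,y)}=t+2i\tau$ for small $t$, and 4 follows.
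\end{proof}

By uniqueness, the local functions $t-\sft(x,y)$ glue to one function
$\phi$ on a neighbourhood $\mathcal N$ of the closed submanifold
$\Lambda$. After shrinking $\mathcal N$, we have
$\overline{\mathcal E}\phi=0$, $\Im\phi\ge0$ and, locally uniformly,
$|\phi|\ge c\,\dist(\cdot,\Lambda)^2$. On $\Lambda$,
\begin{equation}\label{eq:dphi}
\phi=0,\qquad d\phi=dt+(\alpha_x-\alpha_y)/\tau .
\end{equation}

\begin{lem}\label{lem:ideal}
Every smooth function on $\mathcal N$ that vanishes on $\Lambda$ can be
written as $V\phi+h\phi$, with $V$ a section of $\mathcal E$ and $h$ a
function. If it vanishes to second order, $V$ and $h$ can be chosen to
vanish on $\Lambda$.
\end{lem}

\begin{proof}
Let $V_1,\dots,V_{2n}$ be a local frame of $\mathcal E$. The $2n+1$
functions $\phi,V_j\phi$ vanish on $\Lambda$, which has codimension
$2n+1$. On $\Lambda$ we have $\partial_t\phi=1$, $\bar V_k\phi=0$ and
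$$
\bar V_kV_j\phi=d\phi([\bar V_k,V_j])
=-\tau^{-1}(d\alpha_x-d\alpha_y)(\bar V_k,V_j).
$$
This matrix is invertible, since the Levi form is non-degenerate. So the
differentials of these functions are linearly independent over $\C$, and
the functions locally generate the ideal of $\Lambda$. Their pairwise
products generate its square. Away from $\Lambda$ one divides by $\phi$.
A partition of unity concludes the proof.
\end{proof}

\section{A parametrix for all times}

\subsection{Kernels with phase $\phi$}

Consider classical symbols $a\sim\sum_{j\ge0}u^{m-j}a_j(t,x,y)$ that
vanish for $u\le1$ and outside a closed subset of $Y$ contained in
$\mathcal N$. All estimates are locally uniform in $t$. Let $\cI^m$ be
the space of distributions on $Y$ which equal, modulo $C^\infty(Y)$, an
oscillatory integral
$$
I(a):=\int_0^\infty e^{iu\phi}\,a\,du .
$$
We say that such a distribution $K$ has \emph{symbol}
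$\sigma:=a_0|_\Lambda$.

Since $d_x\phi$ and $d_y\phi$ do not vanish on $\Lambda$, $K$ is the
kernel of a smooth family $K(t)$ of operators on $C^\infty(X)$. If $a$
vanishes to infinite order on $\Lambda$, then $a/\phi^k$ is smooth for
all $k$, and integration by parts in $u$ shows that $I(a)$ is smooth.
Series of kernels of orders $m,m-1,\dots$ can be summed asymptotically,
by summing their amplitudes. Finally, for each $k$, both $K$ and
$\Pi K\Pi$ are of class $C^k$ when $m$ is sufficiently negative, by (F2).

Put $L:=\partial_t+\upsilon_x$. This vector field is tangent to
$\Lambda$, where it acts as $\partial_t$ on functions of $(t,y)$.

\begin{lem}\label{lem:calc}
There is a smooth function $\beta$ on $\Lambda$ such that, for every $m$
and every $K\in\cI^m$ with symbol $\sigma$:
\begin{enumerate}
\item $\Pi K\Pi$ belongs to $\cI^m$ and has symbol $\sigma$; if
$\sigma=0$, it belongs to $\cI^{m-1}$;
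\item $\Pi(LK)\Pi$ belongs to $\cI^m$ and has symbol
$(\partial_t+\beta)\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be a section of $\mathcal E$. It annihilates
$\overline{f_1(x)}f_2(y)$ whenever $f_1,f_2$ are smooth CR functions.
Hence a kernel of the form $\dv(FV)$, the divergence being taken on
$X\times X$, becomes zero when composed with $\Pi$ on both sides. Apply
this to $F=I(a)$, and use also $\int\partial_u(e^{iu\phi}uha)\,du=0$. We
obtain
\begin{equation}\label{eq:ibp}
\Pi\,I\big(iu\,(V\phi+h\phi)\,a\big)\,\Pi
=-\Pi\,I\big(\dv(aV)+h\,\partial_u(ua)\big)\,\Pi .
\end{equation}
The amplitude on the right is one order lower than that on the left. By
Lemma \ref{lem:ideal}, if $\sigma=0$ then $\Pi K\Pi=\Pi K'\Pi$ for some
$K'\in\cI^{m-1}$.

For general $\sigma$, regard it locally as a function on the maximally
totally real submanifold $\mathcal G$. Its Taylor series determines an
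extension whose $\bar\partial$ vanishes to infinite order on
$\mathcal G$, unique up to functions flat on $\mathcal G$. A partition of
unity gives a function $\tilde\sigma$, supported in $\mathcal N$ and
equal to $\sigma$ on $\Lambda$, whose derivatives along
$\overline{\mathcal E}$ are flat on $\Lambda$. Let $K_0$ have amplitude
$u^m\tilde\sigma$ for large $u$. The derivatives of $K_0$ along
$\overline{\mathcal E}$ are smooth, so $(1-\Pi)K_0$ and $K_0(1-\Pi)$ are
smooth by (F2). Since $K-K_0$ has symbol zero,
$$
\Pi K\Pi=K_0+\Pi K'\Pi\pmod{C^\infty},\qquad K'\in\cI^{m-1}.
$$
Repeating this with $K'$ and summing asymptotically proves 1.

The flow of $L$ preserves $\Lambda$ and the $1$-form in \eqref{eq:dphi}.
It therefore preserves the $1$-jet of $\phi$ along $\Lambda$, and $L\phi$
vanishes there to second order. Write $L\phi=V\phi+h\phi$, with $V$ and
$h$ vanishing on $\Lambda$. By \eqref{eq:ibp},
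$$
\Pi\,\big(LI(a)\big)\,\Pi
=\Pi\,I\big(La-\dv(aV)-h\,\partial_u(ua)\big)\,\Pi .
$$
This amplitude has order $m$, and its leading coefficient on $\Lambda$ is
$La_0-(\dv V)a_0$. So 2 follows from 1, with $\beta:=-\dv V|_\Lambda$.
\end{proof}

Let $\cK^m:=\{K\in\cI^m:\ \Pi K\Pi=K\}$. By Lemma \ref{lem:calc}, every
smooth function on $\Lambda$ is the symbol of an element of $\cK^m$, and
an element with symbol zero lies in $\cK^{m-1}$.

\begin{lem}\label{lem:solve}
Let $\mathcal D$ be a linear operator that maps $\cK^m$ to $\cK^{m+k}$
for every $m$, and acts on symbols as $c\,(\partial_t+b)$, where $k$ and
$c\ne0$ are constants and $b\in C^\infty(\Lambda)$. Let $S=\Pi S\Pi$ be
the restriction to $t=0$ of an element of $\cI^m$. Then there is
$K\in\cK^m$ with $K(0)=S$ and $\mathcal DK\in C^\infty(Y)$, whose symbol
satisfies $(\partial_t+b)\sigma=0$.
\end{lem}

\begin{proof}
Composing the given element with $\Pi$ on both sides, we get $K\in\cK^m$
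with $K(0)=S$. Suppose that $\mathcal DK\in\cK^{m+k-j}$, with symbol $e$;
this holds for $j=0$. Solve the ordinary differential equation
$c\,(\partial_t+b)f=-e$ with $f|_{t=0}=0$, and choose $K_j\in\cK^{m-j}$
with symbol $f/t$. Replacing $K$ by $K+tK_j$ preserves $K(0)$ and lowers
the order of $\mathcal DK$ by one. The first step gives the stated
equation for $\sigma$. Now sum the $K_j$ asymptotically.
\end{proof}

\subsection{The Fourier transform in time}

For $K\in\cI^m$ set
$$
K_{\chi,\lambda}:=\frac1{\sqrt{2\pi}}\int e^{-i\lambda t}\chi(t)K(t)\,dt .
$$
By a partition of unity, $\chi K$ is a finite sum of \emph{pieces}
$I(a)$ and a compactly supported smooth function. The latter contributes
$O(|\lambda|^{-\infty})$. The amplitude of each piece is compactly
supported, in $(t,x,y)$, in the product of an interval and an open set
$\mathcal U\subset X\times X$, on which $\phi=t-\sft(x,y)$ and statement
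3 of Lemma \ref{lem:time} holds.

\begin{lem}\label{lem:fourier}
For every $N$, uniformly on $X\times X$, the contribution of a piece to
$K_{\chi,\lambda}$ as $\lambda\to+\infty$ is
\begin{equation}\label{eq:wkb}
e^{-i\lambda\sft(x,y)}\sum_{j<N}\lambda^{m-j}c_j(x,y)+O(\lambda^{m-N}).
\end{equation}
The $c_j$, which may depend on $N$, are smooth and supported in the
compact subset $\mathcal S\subset\mathcal U$ where $(\Re\sft,x,y)$ lies
in the support of $a$. In particular $\Re\sft\in\supp\chi$ on
$\mathcal S$. Where $\sfh=0$ we have $c_0=\sqrt{2\pi}\,a_0(\sft,x,y)$.

As $\lambda\to-\infty$ the contribution is $O(|\lambda|^{-\infty})$.
\end{lem}

\begin{proof}
Put $B(t,u):=e^{-u\sfh}a(t,x,y,u)$. Since $\sfh\ge0$, we have
$|\partial_t^j\partial_u^kB|\le C_{jk}(1+|u|)^{m-k}$ uniformly in
$(x,y)$. The contribution equals
$$
\frac{e^{-i\lambda\Re\sft}}{\sqrt{2\pi}}\int\!\!\int
e^{i\eta(t-\Re\sft)}B(t,\lambda+\eta)\,dt\,d\eta .
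$$
Expand $B(t,\lambda+\eta)$ in powers of $\eta$ to order $N$. The
$t$-integral of the remainder is $O(|\lambda|^{m-N})$ times a rapidly
decreasing function of $\eta$. By Fourier inversion the other terms give
$$
\sqrt{2\pi}\,e^{-i\lambda\sft}\sum_{k<N}\frac{i^k}{k!}
\big[(\partial_u-\sfh)^k\partial_t^ka\big](\Re\sft,x,y,\lambda).
$$
This vanishes for $\lambda<0$. For $\lambda>0$, insert the expansion of
$a$.
\end{proof}

In particular, if $t\mapsto\Gamma_ty$ is injective on $\supp\chi$, then
for $t\in\supp\chi$
\begin{equation}\label{eq:ongraph}
K_{\chi,\lambda}(\Gamma_ty,y)=\sqrt{2\pi}\,e^{-i\lambda t}\lambda^m\chi(t)\,
\sigma(t,y)+O(\lambda^{m-1}).
\end{equation}
Thus $K$ determines its symbol.

\subsection{The Toeplitz wave group}

Let $\sfP_{t,y}$ be the complex linear part of
$A_{t,y}:=d\Gamma_t|_{\cH_y}$.

\begin{prop}\label{prop:U}
$U(t)=e^{it\mathfrak D}\Pi$ belongs to $\cK^n$. Its symbol solves
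$(\partial_t+\beta)\sigma=0$ and has the form
\begin{equation}\label{eq:sigma}
\sigma(t,y)=\frac1{2\pi}\,(2\pi\tau)^{-n}\,
\frac{e^{i\vartheta(t,y)}}{|\det\sfP_{t,y}|^{1/2}},
\end{equation}
with $\vartheta$ real and smooth, and $\vartheta(0,\cdot)=0$.
\end{prop}

\begin{proof}
By statement 4 of Lemma \ref{lem:time}, $i\phi|_{t=0}$ is the
polarization of the defining function $2(\sqrt\rho-\tau)$. By (F2), $\Pi$
is then the restriction to $t=0$ of an element of $\cI^n$, whose symbol
has no zero at $t=0$. Apply Lemma \ref{lem:solve} to $S=\Pi$ and
$\mathcal D=\Pi L$, which acts on $\cK^m$ as $\partial_t-i\mathfrak D$.
The resulting $K$ satisfies
$$
K(t)-U(t)=\int_0^tU(t-s)\,(\mathcal DK)(s)\,ds .
$$
This is smooth by (F3), so $U\in\cK^n$.

Note that $\Pi_{\chi,\lambda}=U_{\chi,\lambda}$. To find $|\sigma|$, let
$\chi$ be supported in a short interval, and define $\chi_2$ by
$\hat\chi_2=|\hat\chi|^2$. Then $\chi_2$ is supported near $0$, and
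$\chi_2(0)=(2\pi)^{-1/2}\int|\chi|^2$. By orthonormality of the
eigenfunctions,
\begin{equation}\label{eq:L2}
\int_X|\Pi_{\chi,\lambda}(x,y)|^2\,dV(x)=\Pi_{\chi_2,\lambda}(y,y).
\end{equation}
By \eqref{eq:ongraph}, $\lambda^{-n}$ times the right side tends to
$\sigma(0,y)\int|\chi|^2$.

On the left, by \eqref{eq:wkb}, only a small neighbourhood of the arc
$\{\Gamma_ty:t\in\supp\chi\}$ contributes. There write
$x=\Gamma_ty+(0,\bv)$, in Heisenberg local coordinates depending smoothly
on $t$. Then $dV=2^n(1+O(|\bv|))\,dt\,d\bv$. Replace $\bv$ by
$\bv/\sqrt\lambda$. By \eqref{eq:wkb}, Lemma \ref{lem:time} and dominated
convergence, $\lambda^{-n}$ times the left side tends to
$$
2\pi\,2^n\!\int\!\!\int|\chi\sigma|^2
e^{2\Re\Psi_{A_{t,y}}(\bv,0)/\tau}d\bv\,dt
=2\pi(2\pi\tau)^n\!\int|\chi\sigma|^2|\det\sfP_{t,y}|\,dt .
$$
As $\chi$ is arbitrary,
$$
2\pi(2\pi\tau)^n|\sigma(t,y)|^2|\det\sfP_{t,y}|=\sigma(0,y).
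$$
Taking $t=0$ and using $\sigma(0,y)\neq0$ gives
$\sigma(0,y)=(2\pi)^{-1}(2\pi\tau)^{-n}$, and \eqref{eq:sigma} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:decay}
(case of $\Pi_{\chi,\nu,\lambda}$)}\label{sec:decay}

Let $dg$ be the Haar probability measure. For any $K\in\cI^m$ set
\begin{equation}\label{eq:average}
K_{\chi,\nu,\lambda}(x,y):=\dim(\nu)\int_G\overline{\Xi_\nu(g)}\,
K_{\chi,\lambda}(g^{-1}x,y)\,dg .
\end{equation}
By the Peter--Weyl theorem, $\Pi_{\chi,\nu,\lambda}=U_{\chi,\nu,\lambda}$.
In this section and the next we treat a general $K$.

\begin{proof}
Let $\delta$ be the maximum appearing in Theorem \ref{thm:decay}. Insert
\eqref{eq:wkb} in \eqref{eq:average}. The phase is
$f(g):=-\sft(g^{-1}x,y)$. On the support of the integrand, statement 3 of
Lemma \ref{lem:time} gives
$$
\Im f\ge c\,\dist(x,y^{G\times\chi})^2,\qquad
\frac{d}{ds}\Big|_{s=0}f(e^{s\xi}g)
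=\frac{\langle\Phi(x),\xi\rangle}{\tau}+O\big(|\xi|\sqrt{\Im f}\big).
$$
Along $Z$ we have $d\langle\Phi,\xi\rangle=\iota_{\xi_X}d\alpha\ne0$ for
$\xi\neq0$, by Assumption \ref{ass}. So $|\Phi(x)|\ge c\,\dist(x,Z)$, and
therefore $|df|^2+\Im f\ge c'\delta^2$. By (F4), applied in finitely many
charts, for all $k$ and $N$
$$
|K_{\chi,\nu,\lambda}(x,y)|\le
C_{k,N}\,\lambda^m\big((\lambda\delta^2)^{-k}+\lambda^{-N}\big).
$$
This is $O(\lambda^{-\infty})$ when $\delta\ge C\lambda^{\epsilon-1/2}$.
\end{proof}

\section{Scaling asymptotics for $\Pi_{\chi,\nu,\lambda}$}
\label{sec:scaling}

\begin{proof}[Proof of Theorem \ref{thm:szego}]
Let $K\in\cI^m$ have symbol $\sigma$, and consider the contribution of
one piece to \eqref{eq:average}. If $(g^{-1}x_1,x_2)\in\mathcal S$ and
$\sfh$ vanishes at this pair, then $(g,\sft)\in\Sigma$ by Lemma
\ref{lem:time}. By compactness, for $(x,y)$ near $(x_1,x_2)$ we lose
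$O(\lambda^{-\infty})$ by cutting off the integral near those $g_l$ for
which $(t_l,g_l^{-1}x_1,x_2)$ lies in the support of the piece.

Near such a $g_l$ write $g=e^{-\xi}g_l$, and use
$\ba:=\xi_X(x_1)\in T^v_{x_1}$ as coordinate. The orbit map is a covering
of degree $|G_{x_1}|$. Hence $dg$ has a smooth density with respect to
$d\ba$, equal to $1/(|G_{x_1}|V_{\rm eff}(x_1))$ at $\ba=0$.

Transport the coordinates at $x_1$ to $g_l^{-1}x_1=\Gamma_{t_l}x_2$ by
means of $g_l^{-1}$. They remain Heisenberg local coordinates, and
$d\Gamma_{t_l}$ is represented in them by $A_l$. Lemmas
\ref{lem:action} and \ref{lem:time} give
\begin{multline*}
-i\tau\,\sft\big(g^{-1}(x_1+w_1),x_2+w_2\big)\\
=-i\tau t_l+i(\theta_1-\theta_2)+S_l(\ba,\bv_1,\bv_2)+R(\ba,w),
\end{multline*}
where $R$ is smooth and vanishes to third order at the origin. By Lemma
\ref{lem:quad}, the real part is at most $-c|\ba|^2+C'|w|^2$ near the
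origin.

Now replace $(\ba,w)$ by $(\ba,w)/\sqrt\lambda$, with
$|w|\le C\lambda^\epsilon$. For $C''$ large, the region
$|\ba|\ge C''\lambda^\epsilon$ contributes $O(\lambda^{-\infty})$. On its
complement $\lambda R((\ba,w)/\sqrt\lambda)=O(\lambda^{3\epsilon-1/2})$
tends to zero. Taylor's formula, applied to $e^{\lambda R/\tau}$ and to
the amplitude, turns the integrand into
$$
\lambda^{m-d_G/2}\,
e^{-i\lambda t_l+\frac1\tau[i\sqrt\lambda(\theta_1-\theta_2)+S_l]}
\Big[\sum_{k<N}\lambda^{-k/2}p_k(\ba,w)
+O\big(\lambda^{-N(1/2-3\epsilon)}\big)\Big].
$$
In $\lambda R$, a factor $\lambda^{-j/2}$ comes with a homogeneous
polynomial of degree $j+2\le3j$. In the amplitude it comes with a
polynomial of degree $\le j$ and parity $j$. Hence $p_k$ has degree
$\le3k$ and parity $k$.

Since $\Re S_l\le-c|\bv_1+\ba-A_l\bv_2|^2$, the integral of
$|e^{S_l/\tau}|$ in $\ba$ is bounded uniformly in $w$. So the remainder
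keeps its size after integration, and the other terms may be integrated
over all of $T^v_{x_1}$, up to $O(\lambda^{-\infty})$. Completing the
square shifts $\ba$ by a complex-valued linear function of
$(\bv_1,\bv_2)$, and odd Gaussian moments vanish. By Lemma
\ref{lem:gauss}, therefore,
$$
\int_{T^v_{x_1}}p_k\,e^{S_l/\tau}\,d\ba
=(2\pi\tau)^{d_G/2}\mathcal A_l\,e^{\mathcal Q_l/\tau}\,\tilde p_k(w),
$$
where $\tilde p_k$ has degree $\le3k$ and parity $k$, and
$\tilde p_0=p_0$. The $\tilde p_k$ do not depend on the order chosen in
\eqref{eq:wkb}, since they are coefficients in the asymptotic expansion
of a cut-off integral that does not depend on it.

Finally, sum over the pieces. Their coefficients $c_0$ at
$(g_l^{-1}x_1,x_2)$ add up to $\sqrt{2\pi}\,\chi(t_l)\sigma(t_l,x_2)$.
We obtain an expansion of the stated form, in which the leading
coefficient of the $l$-th exponential is
\begin{equation}\label{eq:lead}
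\sqrt{2\pi}\,\lambda^m\Big(\frac{2\pi\tau}{\lambda}\Big)^{d_G/2}
\chi(t_l)\,\sigma(t_l,x_2)\,
\frac{\dim(\nu)\,\overline{\Xi_\nu(g_l)}}{|G_{x_1}|\,V_{\rm eff}(x_1)}\,
\mathcal A_l .
\end{equation}
For $K=U$ we have $m=n$, and \eqref{eq:sigma} gives the theorem.
\end{proof}

\section{Scaling asymptotics for $P_{\chi,\nu,\lambda}$}

Put $U_\C(t):=\mathfrak P\,e^{it\sqrt\Delta}\,\mathfrak P^*$. Then
$P_{\chi,\lambda}=(U_\C)_{\chi,\lambda}$, and $P_{\chi,\nu,\lambda}$ is
obtained from it by the average \eqref{eq:average}. We need the initial
value of $U_\C$ and an equation for it.

\begin{lem}\label{lem:initial}
$U_\C(0)$ is the restriction to $t=0$ of an element of $\cI^{n/2}$, whose
symbol at $t=0$ is $(2\pi)^{-1}(4\pi\tau)^{-n/2}\,\Theta(y)^{-1/2}$.
\end{lem}

\begin{proof}
By (F5), for $s>2\tau$ the eigenfunction expansion of $E(s,x,\bar y)$
converges uniformly for $x,y$ in the closed tube. On $X\times X$ it tends
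to $U_\C(0)$ in the sense of distributions as $s\downarrow2\tau$.

By (F1) and strict plurisubharmonicity, on a neighbourhood of the
diagonal of $M$ that does not depend on $\tau$,
$$
\Re\big(s^2+r^2(x,\bar y)\big)\ge s^2-2\rho(x)-2\rho(y)+c\,\dist(x,y)^2 .
$$
So, for small $\tau$, the formula in (F6) continues analytically to pairs
in the closed tube lying in this neighbourhood, for small $s>2\tau$. For
the remaining pairs the first assertion of (F6) applies. It follows that
$U_\C(0)$ is smooth off the diagonal of $X$.

Near this diagonal, statement 4 of Lemma \ref{lem:time} gives, with
$\phi=\phi|_{t=0}$,
$$
s^2+r^2=(s-2\tau-i\phi)(s+2\tau+i\phi).
$$
The second factor does not vanish. To the first we apply the formulas,
valid for $\Re\zeta>0$,
$$
(p-1)!\,\zeta^{-p}=\int_0^\infty e^{-u\zeta}u^{p-1}du,\qquad
-\log\zeta=\int_1^\infty e^{-u\zeta}\frac{du}u+(\text{entire}).
$$
Letting $s\downarrow2\tau$ we get a classical amplitude of order
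$p-1=n/2$; the logarithm occurs only when $n/2$ is an integer. Its
leading coefficient on the diagonal is
$\pi^{-p}\,2\tau\,(4\tau)^{-p}\Theta^{-1/2}$, as claimed.
\end{proof}

Let $\tilde\Delta:=\mathfrak P\Delta\mathfrak P^{-1}$, acting on smooth
CR functions.

\begin{lem}\label{lem:laplace}
There are $f,f_0\in C^\infty(X)$ such that
$\tilde\Delta\,\Pi=\Pi(-\upsilon^2+f\upsilon+f_0)\Pi$.
\end{lem}

\begin{proof}
On each $\tilde\varphi$, the operator $\tilde\Delta$ acts as the
holomorphic extension of $\Delta$. Adding a suitable $(0,1)$ field makes
each $\partial/\partial z_j$ tangent to $X$, without changing its action
on holomorphic functions. Hence, by density, $\tilde\Delta$ is the
restriction to $H(X)$ of a second order differential operator $\Delta_X$
on $X$.

On the diagonal at $t=0$ we have $\alpha/\tau=d_x\phi=-d_x\,r(x,\bar y)$,
where $r(x,\bar y):=2i\sqrt{\rho(x,y)}$. The analytic continuation of
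$|dr|^2=1$ shows that the principal symbol of $\Delta_X$ equals $1$ at
$\alpha/\tau$. So does that of $-\upsilon^2$.

Express $\Delta_X$ in terms of $\upsilon$ and sections $V$, $\bar V$ of
$\cH^{1,0}$, $\cH^{0,1}$. Commute the $\bar V$ to the right, where
$\bar V\Pi=0$, and the $V$ to the left, where $\Pi V=-\Pi\dv V$. Do this
first for the second order terms, then for the first order ones. Only
powers of $\upsilon$ remain in $\Pi\Delta_X\Pi$, and the principal symbol
at $\alpha$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}, and of Theorem
\ref{thm:decay} for $P_{\chi,\nu,\lambda}$]
Let $\mathcal D:=\partial_t^2+\tilde\Delta$. For $K\in\cK^m$ with symbol
$\sigma'$,
$$
\mathcal DK=\Pi\big[L(\partial_t-\upsilon)+f\upsilon+f_0\big]K .
$$
By \eqref{eq:dphi}, $(\partial_t-\upsilon)K$ and $\upsilon K$ lie in
$\cI^{m+1}$, with symbols $2i\sigma'$ and $-i\sigma'$. By Lemma
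\ref{lem:calc}, $\mathcal DK$ lies in $\cK^{m+1}$, with symbol
$2i\big(\partial_t+\beta-\tfrac12f\circ\Gamma_t\big)\sigma'$. Lemmas
\ref{lem:solve} and \ref{lem:initial} therefore provide $K\in\cK^{n/2}$
with $K(0)=U_\C(0)$ and $\mathcal DK$ smooth.

The kernel
$$
R(t):=U_\C(t)+U_\C(-t)-K(t)-K(-t)
$$
has zero Cauchy data at $t=0$, and $\mathcal DR$ is smooth. By (F5),
$\mathfrak P^{-1}R$ solves the wave equation on $M$ with zero data and
smooth source. Duhamel's formula shows that $R$ is smooth.

As $\lambda\to+\infty$, the Fourier transform of $\chi(t)K(-t)$ is
$O(\lambda^{-\infty})$ by Lemma \ref{lem:fourier}. So is that of
$\chi(t)U_\C(-t)$, whose eigenfunction expansion has coefficients
$\hat\chi(\lambda+\mu_j)$. Hence, uniformly,
$$
P_{\chi,\lambda}=K_{\chi,\lambda}+O(\lambda^{-\infty}),
$$
and \S\S\ref{sec:decay}--\ref{sec:scaling} apply with $m=n/2$.

It remains to find the symbol $\sigma'$ of $K$. Compare its transport
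equation and initial value with those of the symbol $\sigma$ in
\eqref{eq:sigma}. This gives $\sigma'=(\pi\tau)^{n/2}q\,\sigma$, where
$$
q(t,y)=\Theta(y)^{-1/2}\exp\Big(\tfrac12\int_0^tf(\Gamma_sy)\,ds\Big).
$$
Taking the adjoint of $\Pi_{\chi,\lambda}$ or $P_{\chi,\lambda}$ replaces
$\chi(t)$ by $\overline{\chi(-t)}$. By \eqref{eq:ongraph}, the relation
$\overline{\sigma(t,y)}=\sigma(-t,\Gamma_ty)$ follows, for $\sigma$ and
for $\sigma'$, hence also for $q$. Therefore
$$
|q(t,y)|^2=q(t,y)\,q(-t,\Gamma_ty)
=\big(\Theta(y)\,\Theta(\Gamma_ty)\big)^{-1/2}.
$$
Put $\tilde\vartheta:=\vartheta+\arg q$, with $\arg q=0$ at $t=0$. Since
$\Theta(\Gamma_{t_l}x_2)=\Theta(x_1)$, formula \eqref{eq:lead} gives the
theorem.
\end{proof}

\section{Two examples}\label{sec:ex}

In both examples $G$ is trivial.

\subsection{The flat torus}

Here $\Theta=1$, and $A_{t,y}$ is the shear
$z\mapsto z+(t/\tau)\Im z$. Thus
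$$
\sfP_{t,y}=\Big(1-\frac{it}{2\tau}\Big)I,\qquad
|\det\sfP_{t,y}|^{-1/2}=\Big(1+\frac{t^2}{4\tau^2}\Big)^{-n/4}.
$$
An expansion of $\Pi_{\chi,\lambda}$ without this factor would contradict
the exact identity \eqref{eq:L2}.

For $P_{\chi,\lambda}$ the factor can be seen directly. The kernel $E$ is
the periodization of $(p-1)!\,\pi^{-p}s\,(s^2+r^2)^{-p}$. Setting
$s=2\tau-it$, the computation of Lemma \ref{lem:initial} gives the symbol
$(2\pi)^{-1}\big(2\pi(2\tau-it)\big)^{-n/2}$ for all $t$, in agreement
with Theorem \ref{thm:poisson}.

\subsection{The round two-sphere}

Here $\Theta(x)=\sinh(2\tau)/(2\tau)$. Let $Y_{jk}$ be an orthonormal
basis of spherical harmonics of degree $j$, and $\mathrm{Leg}_j$ the
Legendre polynomial. The addition theorem and the Laplace--Heine formula
give, for $x\in X$,
$$
\sum_k|\tilde Y_{jk}(x)|^2=\frac{2j+1}{4\pi}\,\mathrm{Leg}_j(\cosh2\tau)
\sim\frac{e^{(2j+1)\tau}}{2\pi}\Big(\frac{j}{2\pi\sinh2\tau}\Big)^{1/2}.
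$$
The eigenvalues of $\sqrt\Delta$ are $j+\frac12+O(1/j)$. For
$\supp\chi\subset(-2\pi,2\pi)$ with $\chi(0)\neq0$, Poisson summation
yields
$$
P_{\chi,\lambda}(x,x)\sim\frac{\chi(0)}{\sqrt{2\pi}}
\Big(\frac{\lambda}{2\pi\sinh2\tau}\Big)^{1/2}.
$$
This agrees with Theorem \ref{thm:poisson}. Without the factor
$\Theta^{-1/2}$ one would have $2\tau$ in place of $\sinh2\tau$.

\end{document}
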